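\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathbf d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Space dependent quasilinear conductivities]{Determination of space dependent quasilinear conductivities from finite dimensional data and measurements at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\nabla\cdot(a(x,u)\nabla u)=0$ in dimension $n\geq2$, where $a$ is the product of a scalar function of $(x,u)$ and a matrix $\sigma(x)$, and behaves like a power of $|u|$ at infinity. Saturating laws and positive polynomial laws are included. We show that $a$ is determined in the whole domain by the flux at one arbitrary boundary point, for Dirichlet data in a finite dimensional family. When $\sigma$ is the identity, an explicit family of dimension $n+2$ is enough. Under a generic nondegeneracy condition, the same type of data also determines an unknown anisotropic $\sigma$, up to a diffeomorphism fixing the boundary. Both results come with H\"older stability estimates, and neither requires smallness or analyticity. The proofs rest on an asymptotic formula, for large Dirichlet data, which isolates the contribution of one critical point of the solution.
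\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with $C^\infty$ boundary and outward unit normal $\nu$. We fix an integer $m\geq0$, write $\jb\mu=(1+\mu^2)^{1/2}$, and consider conductivities
\begin{equation}\label{law}
a(x,\mu)=\jb\mu^m\gamma(x,\mu)\sigma(x),\qquad (x,\mu)\in\Ob\times\R.
\end{equation}
Here $\sigma\in C^\infty(\Ob;\R^{n\times n})$ is symmetric and positive definite, and $\gamma$ satisfies
\begin{equation}\label{inf}
(x,t)\mapsto\gamma(x,\tan t)\in C^\infty\big(\Ob\times[-\tfrac\pi2,\tfrac\pi2];(0,+\infty)\big),\qquad \gamma(x,\pm\infty)=1.
\end{equation}
We call such conductivities \emph{admissible}. Condition \eqref{inf} only restricts the behavior at infinity: on a bounded range of $\mu$, the factor $\gamma$ is an arbitrary positive smooth function of $n+1$ variables. For $m=0$ we obtain saturating laws. For even $m$ the class contains all positive scalar laws $p_0(x)+\dots+p_m(x)\mu^m$ with $p_m>0$.

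Fix a point $z\in\pO$ and a finite dimensional space $E\subset C^\infty(\pO;\R)$ containing the constants, with a Euclidean norm $\norm\cdot$. Let $\Theta(\mu)=\int_0^\mu\jb t^m\,dt$. For $f\in E$, the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}-\nabla\cdot(a(x,u)\nabla u)=0&\text{in }\Omega,\\ u=\Theta^{-1}(f)&\text{on }\pO\end{array}\right.
\end{equation}
has a unique solution $u\in C^\infty(\Ob)$ (Proposition \ref{p1}). If $m=0$, the boundary condition is simply $u=f$. We ask whether $a$ is determined, and how stably, by the numbers
\begin{equation}\label{data}
\cN_a(f)=a(z,u(z))\nabla u(z)\cdot\nu(z),\qquad f\in E.
\end{equation}

Equation \eqref{eq1} describes steady heat conduction in a heterogeneous body whose conductivity varies with the temperature. The data \eqref{data} correspond to finitely many heating patterns, combined with arbitrary amplitudes, and a single flux sensor.

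Conductivities $a(x,u)$ were recovered from the full Dirichlet-to-Neumann map by Sun \cite{Su} in the isotropic case. Sun and Uhlmann \cite{SU} treated the anisotropic case in dimension two and for analytic coefficients; see also \cite{KS}, and \cite{CFKKU} for isotropic laws involving the gradient. These works rely on the linear Calder\'on problem, whose smooth anisotropic version has recently been announced as solved \cite{OA}. The linear problem is logarithmically stable in the isotropic case \cite{Al2}, and no better in general \cite{Ma}. Finitely many measurements suffice when the unknown is itself finite dimensional \cite{AS}. For laws independent of $x$, studied in \cite{MU,Sh}, Kian \cite{Ki} showed that affine Dirichlet data and the flux at finitely many points are enough for uniqueness and H\"older stability of the Taylor coefficients at zero gradient. For unknowns depending on $x$, each of his two restrictions has been obtained separately for other equations. Salo and Tzou \cite{ST} recover a semilinear term from one point, with an infinite dimensional set of Dirichlet data. Lin \cite{Li} recovers a potential for the infinity Laplacian from large affine data, with measurements spread over the boundary.

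The aim of this article is to impose both restrictions of \cite{Ki} on a conductivity which depends on the space variable and may be anisotropic, and to keep H\"older stability. This is a problem of interior determination. It does not reduce to the Calder\'on problem by linearization, since each derivative of $\cN_a$ at a given point consists of finitely many numbers.

\section{Main results}

Let $L=\nabla\cdot(\sigma\nabla\,\cdot)$, and let $v_f$ solve $Lv_f=0$ with $v_f|_{\pO}=f$. Define $e_\sigma:\Ob\to E^*$ by $e_\sigma(x)f=v_f(x)$. We use two conditions on $(E,\sigma)$.

\smallskip
\noindent(H1) The map $e_\sigma$ is an injective immersion, and each $x\in\Ob$ is a nondegenerate critical point of $v_f$ for some $f\in E$.

\smallskip
\noindent(H2) The map $e_\sigma$ is injective and, at each $x\in\Ob$, every $2$-jet satisfying $Lv(x)=0$ is the $2$-jet of $v_f$ for some $f\in E$.

\smallskip
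\noindent Clearly (H2) implies (H1). By Lemma \ref{l1}, every $\sigma$ satisfies (H2) when $E$ consists of the polynomials up to a sufficiently large degree. We begin with the case where $\sigma$ is known.

\begin{theorem}\label{t1}
Let $a_1,a_2$ be admissible, with $\sigma_1=\sigma_2$ satisfying \emph{(H1)}. If
\begin{equation}\label{same}
\cN_{a_1}(f)=\cN_{a_2}(f),\qquad f\in E,
\end{equation}
then $a_1=a_2$ on $\Ob\times\R$.
\end{theorem}

\begin{cor}\label{c1}
Let $a_1,a_2$ be admissible with $\sigma_1=\sigma_2=\mathrm{Id}$. Then \eqref{same} implies $a_1=a_2$ for the space
$$E=\mathrm{Span}\{1,\ x_1,\dots,x_n,\ x_1^2+\dots+x_{n-1}^2-(n-1)x_n^2\}.$$
\end{cor}

When $\sigma$ is unknown there are two obstructions. First, if $\Phi$ is a diffeomorphism of $\Ob$ equal to the identity on $\pO$, the data do not change when $\gamma,\sigma$ are replaced by
$$\Phi^*\gamma(x,\mu)=\gamma(\Phi(x),\mu),\qquad \Phi^*\sigma=|\det D\Phi|\,(D\Phi)^{-1}(\sigma\circ\Phi)(D\Phi)^{-T}.$$
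Second, if $\gamma\equiv1$, then $\cN_a$ is a linear form on $E$ and carries only finitely many numbers. So some nondegeneracy of $\gamma$ is needed. Let $P$ be the Poisson kernel of $L$ with pole $z$, and set
$$Y=\sigma\nabla P\cdot\nabla_x,\qquad V(x)=\sup_{\mu\in\R}|Y\gamma(x,\mu)|.$$
We say that $a$ is \emph{nondegenerate} if $V>0$ on a dense subset of $\Omega$.

\begin{theorem}\label{t2}
Let $a_1,a_2$ be admissible, with $\sigma_1,\sigma_2$ satisfying \emph{(H2)} and $a_1$ nondegenerate. If \eqref{same} holds, there is a diffeomorphism $\Phi$ of $\Ob$, equal to the identity on $\pO$, such that $\sigma_1=\Phi^*\sigma_2$ and $\gamma_1=\Phi^*\gamma_2$.
\end{theorem}

\begin{cor}\label{c2}
If the conductivities in Theorem \ref{t2} are scalar, then $a_1=a_2$. In particular, all the coefficients of a nondegenerate admissible law $p_0(x)+\dots+p_m(x)\mu^m$ are determined.
\end{cor}

For the stability estimates we measure the data with
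$$\dd(a_1,a_2)=\sup_{f\in E}\,(1+\norm f)^{-2}|\cN_{a_1}(f)-\cN_{a_2}(f)|,$$
which is finite by Proposition \ref{p1}. All $C^j$ norms of $\gamma$ refer to the variables $(x,t)$ of \eqref{inf}. A set $\cA$ of admissible conductivities is \emph{compact} if the corresponding pairs $(\gamma,\sigma)$ form a closed set, are bounded in every $C^j$, and are uniformly positive. We say that $a$ is \emph{nondegenerate of order} $q\geq1$ if
$$\sup_{B(x,t)}V\geq t^q\qquad\text{whenever }0<t\leq1/q\text{ and }B(x,2t)\subset\Omega.$$

\begin{theorem}\label{t3}
Let $\cA$ be a compact set of admissible conductivities.

\emph{(a)} Assume \emph{(H1)} on $\cA$. There are $C,\theta>0$ such that all $a_1,a_2\in\cA$ with $\sigma_1=\sigma_2$ satisfy
$$\norm{\gamma_1-\gamma_2}_{L^\infty(\Omega\times\R)}\leq C\,\dd(a_1,a_2)^\theta.$$

\emph{(b)} Assume \emph{(H2)} on $\cA$ and fix $q\geq1$. There are $C,\theta>0$ such that, for all $a_1,a_2\in\cA$ with $a_1$ nondegenerate of order $q$,
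$$\norm{\sigma_1-\Phi^*\sigma_2}_{L^\infty(\Omega)}+\norm{\gamma_1-\Phi^*\gamma_2}_{L^\infty(\Omega\times\R)}\leq C\,\dd(a_1,a_2)^\theta$$
for some diffeomorphism $\Phi$ of $\Ob$ equal to the identity on $\pO$.
\end{theorem}

The nondegeneracy conditions are generic. Suppose that the vectors $\nabla_x\gamma(x,\mu)$, $\mu\in\R$, span $\R^n$ at each $x\in\Ob$. Then $V\geq c|\nabla P|$, and \eqref{Plow} below shows that $a$ is nondegenerate of finite order. This spanning property is open. It is also dense, as one sees by perturbing $\gamma$ near $2n$ values of $\mu$ and using Whitney's immersion theorem.

To the best of our knowledge, these are the first uniqueness and H\"older stability results for general smooth space dependent quasilinear conductivities from finite dimensional Dirichlet data, even if the flux is observed on all of $\pO$. They do not contain the results of \cite{Ki}, because we do not treat dependence on $\nabla u$ and we use large amplitudes. We also leave open the case of a general matrix $a(x,\mu)$, and that of different limits at $\mu=\pm\infty$. The exponents given by the proof are small.

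The idea is as follows. Choose $f$ so that $v_f$ has exactly one critical point $y$ on its zero set, and impose the datum $h^{-2}f+\lambda$ with $h$ small. Away from $y$, a change of $\lambda$ only displaces the level sets of the solution slightly, and the flux responds slowly. Within distance $h$ of $y$ their shape changes. A derivative of high order in $\lambda$ therefore sees only this small region, and Proposition \ref{p2} expresses it as an injective Fourier multiplier applied to $Y\log\gamma(y,\cdot)$. The set of data for which this signal appears determines $e_\sigma(\Ob)$, and hence $\sigma$. Integration along $Y$ then gives $\gamma$.

Several ingredients have antecedents. Localization at the zero of a strong applied field is the principle of magnetic particle imaging \cite{GW}, and stationary phase at a harmonic saddle appears in \cite{Bu}. Large Dirichlet data are used in \cite{Ca,Li}, and the Poisson kernel encodes a point measurement in \cite{ST}. The recovery of $\sigma$ from $e_\sigma$ follows ideas of \cite{LLS,BU}. Lemma \ref{l6} is in the spirit of \cite{Al1}, and the commutator argument in Proposition \ref{p2} adapts the classical vector field method for conormal regularity.

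Section 3 treats the forward problem, the choice of Dirichlet data and the asymptotic formula. The uniqueness results are proved in Section 4 and the stability estimates in Section 5.

\section{Preliminary properties}

Except in Lemma \ref{l1}, all conductivities belong to a compact set $\cA$ on which (H1) holds. The positive constants $C,c$ and exponents $K,\theta$ may change from line to line. They depend only on $\Omega,z,E,m,\cA$ and on the orders of differentiation and Lebesgue exponents involved. We write $d(x)=\mathrm{dist}(x,\pO)$, $\partial_\sigma=\nu\cdot\sigma\nabla$ and $\Lambda g=\partial_\sigma v_g$, and $\nabla'$ is the tangential gradient on $\pO$.

Let $\cG F$ be the solution of $LW=\nabla\cdot F$ vanishing on $\pO$. The operator $\cG$ is bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$, and from $C^\alpha$ to $C^{1+\alpha}$ for $0<\alpha<1$. We use freely the usual local elliptic estimates (see \cite{GT}) and the classical bounds
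\begin{equation}\label{P}
c\,\frac{d(x)}{|x-z|^n}\leq P(x)\leq C\frac{d(x)}{|x-z|^n},\qquad|\partial^\alpha P(x)|\leq C|x-z|^{1-n-|\alpha|}.
\end{equation}
If $LW=\nabla\cdot F$, with $F$ and $W|_{\pO}$ smooth and vanishing near $z$, Green's formula gives
\begin{equation}\label{green}
\partial_\sigma W(z)=\int_{\pO}W\partial_\sigma P-\int_\Omega F\cdot\nabla P.
\end{equation}

\subsection{The forward problem}
We introduce the Kirchhoff transform
$$\Gamma(x,\mu)=\Gamma(x,0)+\int_0^\mu\jb t^m\gamma(x,t)\,dt.$$
Any choice of $\Gamma(\cdot,0)$ in a fixed bounded subset of $C^\infty(\Ob)$ is allowed. We take $\Gamma(\cdot,0)=0$ unless stated otherwise. Let $H(x,\cdot)$ be the inverse of $\Gamma(x,\cdot)$, and set
$$A(x,s)=\sigma(x)(\nabla_x\Gamma)(x,H(x,s)),\qquad\beta(x,s)=\Gamma(x,\Theta^{-1}(s))-s.$$
By \eqref{inf}, $\gamma-1$ is a symbol of order $-1$ in $\mu$, so $\Gamma-\Theta$ is a symbol of any order larger than $m$. The functions $H$ and $\Theta^{-1}$ are elliptic symbols of order $1/(m+1)$ in $s$. Hence, with $\kappa=1/(m+2)$,
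\begin{equation}\label{symb}
|\partial_x^\alpha\partial_s^jA(x,s)|+|\partial_x^\alpha\partial_s^j\beta(x,s)|\leq C\jb s^{1-\kappa-j}.
\end{equation}
For $U=\Gamma(\cdot,u)$ we have $a(\cdot,u)\nabla u=\sigma\nabla U-A(\cdot,U)$. Thus \eqref{eq1} is equivalent to
\begin{equation}\label{eq2}
LU=\nabla\cdot[A(\cdot,U)]\ \text{ in }\Omega,\qquad U=f+\beta(\cdot,f)\ \text{ on }\pO.
\end{equation}
The quantity that the data will reveal is
\begin{equation}\label{b}
b(x,s)=\nabla P(x)\cdot\partial_sA(x,s)=(Y\log\gamma)(x,H(x,s)).
\end{equation}

\begin{prop}\label{p1}
For $f\in E$, problem \eqref{eq2} has a unique solution $U\in C^\infty(\Ob)$, and $U$ depends smoothly on $f$. With $M=1+\norm f$,
\begin{gather}
\norm{U-v_f}_{L^\infty}\leq CM^{1-\kappa},\quad\norm U_{W^{1,2n}}\leq CM,\quad\norm U_{C^{5/4}}\leq CM^2,\label{p1a}\\
\cN_a(f)=\Lambda\big(f+\beta(\cdot,f)\big)(z)+O(M^{1-\kappa/2}).\label{p1b}
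\end{gather}
Moreover,
\begin{equation}\label{p1c}
\dd(a_1,a_2)\leq C\big(\norm{\gamma_1-\gamma_2}_{L^\infty}+\norm{\sigma_1-\sigma_2}_{L^\infty}\big)^\theta.
\end{equation}
\end{prop}

\begin{proof}
If $LW-\nabla\cdot(\mathbf bW)=\nabla\cdot F$ with $|\mathbf b|\leq C$, then
\begin{equation}\label{L1}
\norm W_{L^1(\Omega)}\leq C\big(\norm F_{L^1(\Omega)}+\norm W_{L^1(\pO)}\big).
\end{equation}
To see this, test the equation with the solution of $L\psi+\mathbf b\cdot\nabla\psi=\mathrm{sign}\,W$, $\psi|_{\pO}=0$, which is bounded in $C^1(\Ob)$ by the maximum principle and the $W^{2,p}$ estimate. Since $\partial_sA$ is bounded, \eqref{L1} gives uniqueness for \eqref{eq2} and for its linearization.

Problem \eqref{eq2} reads $U=v_{f+\beta(\cdot,f)}+\cG[A(\cdot,U)]$, and $A$ is sublinear. Schauder's theorem gives a solution, with $|U|\leq CM$. It is smooth by bootstrap, and it depends smoothly on $f$ by the implicit function theorem. The first two bounds in \eqref{p1a} follow from \eqref{symb}. Hence $A(\cdot,U)$ is $O(M^{1-\kappa})$ in $L^\infty$ and $O(M)$ in $C^{1/2}$, so it is $O(M^{1-\kappa/2})$ in $C^{1/4}$. This gives \eqref{p1b}. It also gives the third bound, since $\norm{\beta(\cdot,f)}_{C^2}\leq CM^2$.

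Let $\epsilon=\norm{\gamma_1-\gamma_2}_{C^1}+\norm{\sigma_1-\sigma_2}_{L^\infty}$. Then $|A_1-A_2|+|\beta_1-\beta_2|\leq C\epsilon\jb s$, and \eqref{L1} gives $\norm{U_1-U_2}_{L^1}\leq C\epsilon M$. Interpolation with \eqref{p1a} gives $\norm{U_1-U_2}_{C^1}\leq C\epsilon^\theta M^2$. Interpolating the $C^1$ norm in $\epsilon$ as well, we obtain \eqref{p1c}.
\end{proof}

\subsection{Choice of the Dirichlet data}

\begin{lem}\label{l1}
For every compact set of matrices $\sigma$, there is an integer $N_0$ such that \emph{(H2)} holds on this set when $E$ consists of the traces of the polynomials of degree at most $N_0$.
\end{lem}

\begin{proof}
Extend $\sigma$ to a large ball and fix $x\in\Ob$. Solve $Lv=0$ in $B(x,t)$, taking as boundary values a basis of the polynomials of degree at most two annihilated by $\sigma(x):D^2$. By rescaling, the $2$-jets of these solutions at $x$ are independent for small $t$, so they span the hyperplane $Lv(x)=0$. Two distinct points are separated by a locally constant solution on two small disjoint balls. By the Runge property \cite{La}, all these local solutions are local $C^2$ limits of solutions in the large ball. We approximate the traces of the latter by polynomials in $C^3(\pO)$. The conditions obtained are open with respect to the points and to $\sigma$, and the condition on jets implies injectivity near the diagonal. Compactness completes the proof.
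\end{proof}

Let $0<r<1$, and let $f\in E$ satisfy
\begin{equation}\label{trans}
\norm f\leq1,\qquad|f(z)|\geq r,\qquad|f|+|\nabla'f|\geq r\ \text{ on }\pO.
\end{equation}
We call $f$ \emph{$r$-regular} if in addition $|v_f|+|\nabla v_f|\geq r$ on $\Ob$. We call $f$ \emph{$r$-focused at $y$} if, in addition to \eqref{trans},
$$d(y)\geq r,\quad v_f(y)=0,\quad\nabla v_f(y)=0,\quad|v_f(x)|+|\nabla v_f(x)|\geq r|x-y|\ \text{ on }\Ob.$$
In that case $Q=D^2v_f(y)$ satisfies $|Q^{-1}|\leq1/r$. Both properties persist when $r$ decreases.

\begin{lem}\label{l2}
There is $K$ such that, for small $r$ and $d(x)\geq2r$, some $f\in E$ is $r^K$-focused at a point of $B(x,r)$. If $\tilde\sigma$ is a second matrix with $\mathrm{dist}(e_\sigma(x),e_{\tilde\sigma}(\Ob))\geq r$, then $f$ can also be taken $r^K$-regular for $\tilde\sigma$.
\end{lem}

\begin{proof}
By (H1) and compactness, $e_\sigma$ is uniformly bi-Lipschitz, and there is $f_*$ with $\norm{f_*}\leq1$, $\nabla v_{f_*}(x)=0$ and $|D^2v_{f_*}(x)^{-1}|\leq C$. Let $N=\dim E$, and let $\mathcal B\subset E$ be the ball of center $f_*$ and radius $r^2$. For $f\in\mathcal B$, the function $v_f$ has a critical point $y_f$ with $|y_f-x|\leq Cr^2$, and $|\nabla v_f(\xi)|\geq c|\xi-y_f|$ on $B(x,r)$. The critical value $t(f)=v_f(y_f)$ has differential $e_\sigma(y_f)$ and bounded second derivatives.

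Consider the following pairs, made of a set $X$ and a function $g_f$ on $X$:
$$(\Ob\setminus B(x,r),v_f),\qquad(\pO,f),\qquad(\{z\},f),\qquad(\Ob,\tilde v_f).$$
The last one, where $\tilde v_f$ is the solution for $\tilde\sigma$, is used only for the second assertion. Let $j=\dim X$, and take gradients along $X$. For each $\xi\in X$, the map $f\mapsto\nabla g_f(\xi)\in\R^j$ is uniformly onto, and the differential of $f\mapsto g_f(\xi)-t(f)$ has norm at least $cr$.

Call $f$ bad if $|g_f(\xi)-t(f)|+|\nabla g_f(\xi)|\leq s^2$ for some pair and some $\xi\in X$. Choose an $s$-net of $X$ with at most $Cs^{-j}$ points. A bad $f$ satisfies, at some point $\xi'$ of a net,
$$|\nabla g_f(\xi')|\leq Cs,\qquad|g_f(\xi')-t(f)|\leq Cs^2.$$
The first inequality confines $f$ to $Cs^{j-N}$ balls of radius $s$. On each of them, $g_f(\xi')-t(f)$ is affine up to $O(s^2)$, so the second inequality defines a set of measure at most $Cs^{N+1}/r$. The bad set thus has measure at most $Cs/r$. For $s=r^{2N+2}$ this is less than $|\mathcal B|=cr^{2N}$. If $f\in\mathcal B$ is not bad, then $(f-t(f))/C$ has the required properties with $K=4N+5$.
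\end{proof}

\subsection{Asymptotic properties of the data}
Set $\theta_0=\kappa/(6n)$. In this subsection $h>0$ is small and $r=h^\eta$. The number $\eta>0$ depends only on $n$ and $m$. We take it so small that
\begin{equation}\label{eta}
r^{-10n-20}\leq h^{-\theta_0/8}.
\end{equation}
All negative powers of $r$ below are absorbed by means of \eqref{eta}.

Let $f$ be $r$-regular, or $r$-focused at $y$. For $|\lambda|\leq h^{\kappa-2}$, let $U_\lambda$ solve \eqref{eq2} with datum $h^{-2}f+\lambda$, and put
$$R_\lambda=h^2(U_\lambda-\lambda)-v_f.$$
To compare two conductivities we will use the condition
\begin{equation}\label{close}
\sigma_1=\sigma_2,\qquad|A_1-A_2|+|\beta_1-\beta_2|\leq C\jb s^{-\kappa},
\end{equation}
which holds trivially for a conductivity compared with itself.

\begin{lem}\label{l3}
\emph{(a)} We have $\norm{R_\lambda}_{L^\infty}\leq Ch^{2\kappa}$, $\norm{\nabla R_\lambda}_{L^{2n}}\leq Ch^{\theta_0}$ and
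\begin{equation}\label{thin}
\int_\Omega\jb{U_\lambda}^{-\kappa}+\int_{\pO}\jb{h^{-2}f+\lambda}^{-\kappa}\leq Ch^{\kappa/3}.
\end{equation}

\emph{(b)} In the focused case, $U_\lambda$ has a critical point $y_\lambda$ with $|y_\lambda-y|\leq Ch^{2\kappa/3}/r$. On $B(y,r/2)$,
\begin{equation}\label{jet}
|\nabla R_\lambda|\leq Ch^{2\kappa/3},\qquad|\nabla R_\lambda(x)-\nabla R_\lambda(y_\lambda)|\leq Ch^{\theta_0}(|x-y_\lambda|+h).
\end{equation}
The critical value $s(\lambda)=U_\lambda(y_\lambda)$ satisfies $|s(\lambda)-\lambda|\leq h^{\kappa-2}/4$.

\emph{(c)} In the focused case, if \eqref{close} holds and $|\lambda-\lambda'|\leq2/r$, then
$$s_1(\lambda)-s_2(\lambda')=\lambda-\lambda'+O(h^{\theta_0/2}).$$
\end{lem}

\begin{proof}
We omit the index $\lambda$ on $U$ and $R$.

(a) The bound on $R$ is contained in \eqref{p1a}. It implies $|U|\geq1/h$ where $|v_f|\geq t:=4h^\kappa$. Testing $Lv_f=0$ with the truncation of $v_f$ at $\pm t$ gives $\int_{\{|v_f|\leq t\}}|\nabla v_f|^2\leq Ct$. On this set $|\nabla v_f|\geq rt^{1/4}/2$, except in $B(y,t^{1/4})$. So it has measure at most $Cr^{-2}t^{1/2}$. The same argument applies on $\pO$, since the Laplace--Beltrami operator applied to $f$ is bounded. This proves \eqref{thin}.

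Next, $R$ is the sum of $h^2\cG[A(\cdot,U)]$ and of the $L$-harmonic extension of $h^2\beta(\cdot,h^{-2}f+\lambda)$. The first term is $O(h^{2\kappa})$ in $W^{1,2n}$. By \eqref{symb} and \eqref{thin}, the boundary function is $O(h^{\theta_0})$ in $W^{1,2n}(\pO)$. The bound on $\nabla R$ follows.

(b) We have
\begin{equation}\label{LR}
LR=\partial_sA(\cdot,U)\cdot\nabla(h^2U)+h^2(\nabla_x\cdot A)(\cdot,U),
\end{equation}
which is bounded in $L^{2n}$. So $R$ is bounded in $C^{3/2}(B(y,3r/4))$, and interpolation with (a) gives the first bound in \eqref{jet}. The map $x\mapsto x-Q^{-1}\nabla(h^2U)(x)$ then sends a closed ball of center $y$ and radius $Ch^{2\kappa/3}/r$ into itself. Brouwer's theorem gives $y_\lambda$, and
$$h^2|s(\lambda)-\lambda|=|v_f(y_\lambda)+R(y_\lambda)|\leq Cr^{-2}h^{4\kappa/3}\leq h^\kappa/4.$$

Let now $t=h^{\kappa/3}$. For $|x-y_\lambda|\geq t$, the second bound in \eqref{jet} follows from the first. Since $|\nabla(h^2U)(x)|\leq C|x-y_\lambda|^{1/2}$, \eqref{LR} gives $|LR|\leq Ch^{\kappa/6}$ on $B(y_\lambda,2t)$. Apply the rescaled $W^{2,p}$ estimate to $R-R(y_\lambda)$ on this ball, with $n/p=\kappa/12$. For $|x-y_\lambda|\leq t$ it yields
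$$|\nabla R(x)-\nabla R(y_\lambda)|\leq Ch^{\kappa/6}|x-y_\lambda|^{1-\kappa/12}\leq Ch^{\kappa/12}(|x-y_\lambda|+h).$$

(c) Let $U_1,R_1,y_1$ correspond to $(a_1,\lambda)$, and $U_2,R_2,y_2$ to $(a_2,\lambda')$. The function $W=h^{-2}(R_1-R_2)$ solves $LW-\nabla\cdot(\mathbf bW)=\nabla\cdot F$ with $|\mathbf b|\leq C$ and
$$F=A_1(\cdot,U_2+\lambda-\lambda')-A_2(\cdot,U_2)=O(r^{-2}\jb{U_2}^{-\kappa}).$$
Likewise, $|W|\leq Cr^{-2}\jb{h^{-2}f+\lambda'}^{-\kappa}$ on $\pO$. By \eqref{thin}, \eqref{L1} and local boundedness, $|W|\leq Cr^{-n-2}h^{\theta_0}$ on $B(y,r/2)$. On the other hand, \eqref{jet} gives on $B(y_1,h)$
$$h^2\nabla W=\nabla v_f(y_2)-\nabla v_f(y_1)+O\big(h^{\theta_0}(|y_1-y_2|+h)\big),$$
and $|\nabla v_f(y_2)-\nabla v_f(y_1)|\geq r|y_1-y_2|/2$. Comparing with the oscillation of $W$ on this ball, we get $|y_1-y_2|\leq Cr^{-n-3}h^{1+\theta_0}$. Since $|\nabla U_2|\leq C/h$ on $B(y_2,h)$,
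$$s_1(\lambda)-s_2(\lambda')-\lambda+\lambda'=W(y_1)+U_2(y_1)-U_2(y_2)=O(r^{-n-3}h^{\theta_0}).\qedhere$$
\end{proof}

Fix an integer $k_0\geq(n+3)/(2\eta)$, so that $r^{2k_0}\leq h^{n+3}$, and let $k=k_0^2$. Let $T_Q$ be the Fourier multiplier in $s$ with symbol
$$(i\tau)^{k-1}\Big(\frac{2\pi}{|\tau|}\Big)^{n/2}|\det Q|^{-1/2}e^{\frac{i\pi}4\mathrm{sgn}(\tau Q)},$$
where $\mathrm{sgn}$ denotes the signature. By a dyadic decomposition, a symbol $g$ of order $-\kappa$ has an integrable Fourier transform, with
\begin{equation}\label{ft}
|\hat g(\tau)|\leq C_J|\tau|^{\kappa-1}\jb\tau^{-J}\qquad\text{for all }J.
\end{equation}
This applies to $|y-z|^nb(y,\cdot)$ and to $\partial_x^\alpha\partial_s\beta(x,\cdot)$.

\begin{prop}\label{p2}
Let $|\lambda|\leq h^{\kappa-2}$. If $f$ is $r$-focused at $y$, then
\begin{equation}\label{main}
\partial_\lambda^k\cN_a(h^{-2}f+\lambda)=-h^n\,[T_Qb(y,\cdot)](s(\lambda))+O(h^{n+\theta_0/8}).
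\end{equation}
If $f$ is $r$-regular, the left-hand side is $O(h^{n+\theta_0/8})$.
\end{prop}

\begin{proof}
Fix $\lambda_0$. All estimates below are made at $\lambda=\lambda_0$, after differentiation. Let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$.

\smallskip
\emph{Step 1: a derivative that follows the level sets.} In the focused case, put $y_*=y_{\lambda_0}$, $R=R_{\lambda_0}$, $\rho(x)=|x-y_*|$ and
$$v=v_f+\chi(4|x-y|/r)\big(R(y_*)+\nabla R(y_*)\cdot(x-y_*)\big).$$
Then $\nabla v(y_*)=0$ and $|\partial^\alpha(v-v_f)|\leq Ch^{2\kappa/3}r^{-|\alpha|}$. In the regular case, put $\rho=1$ and $v=v_f$. In both cases, set
$$\phi=h^{-2}v+\lambda,\quad U=U_\lambda,\quad w=U-\phi,\quad\delta=h/r^4,\quad\cC=\{\rho\leq\delta\}.$$
The set $\cC$ is empty in the regular case.

Choose finitely many smooth vector fields $X_i$, tangent to $\pO$, such that $Xg=(X_ig)_i$ satisfies $|Xg|\geq c\,d\,|\nabla g|$ in $\Omega$ and $|Xg|\geq c|\nabla'g|$ on $\pO$. We claim that
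$$|Xv|\geq cr^2\rho\qquad\text{on }\{|v_f|\leq r^3\}.$$
If $d(x)\leq c_1r$ with $c_1$ small, this follows from \eqref{trans} at the nearest boundary point. Elsewhere it suffices to check $|\nabla v|\geq cr\rho$. For $|x-y|\leq c_1r$ this follows from $\nabla v=\nabla v_f-\nabla v_f(y_*)$ and $|Q^{-1}|\leq1/r$. At the remaining points, and in the regular case, it follows from the lower bound on $|v_f|+|\nabla v_f|$.

Define
$$\zeta=\chi(2v_f/r^3)\big(1-\chi(2\rho/\delta)\big),\qquad Z=h^2\zeta\sum_i\frac{X_iv}{|Xv|^2}X_i,\qquad D=\partial_\lambda-Z.$$
The field $Z$ is tangent to $\pO$ and vanishes on $B(z,r^2)$. With $\ell=r^3\rho$,
$$|\partial^\alpha\zeta|\leq C\ell^{-|\alpha|},\qquad|\partial^\alpha Z|\leq C\vartheta\,\ell^{1-|\alpha|},\qquad\vartheta:=h^2\ell^{-2}\mathbf 1_{\{\rho\geq\delta/2\}}\leq4r^2.$$
Since $D\phi=1-\zeta$, we have $|D^j\phi|\leq Cr^{2j-2}$ for $j\geq1$. Outside $\cC$, the function $D^j\phi$ is supported in $\{|v_f|\geq r^3/2\}$, where $|U|,|\phi|\geq1/h$.

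Let $\Psi(x,s)$ satisfy
\begin{equation}\label{Psi}
|\partial_x^\alpha\partial_s^i\Psi|\leq C\ell^{-|\alpha|}\jb s^{1-\kappa-i}.
\end{equation}
Then $D^j[\Psi(\cdot,U)]$ is the sum of $((-Z)^j\Psi)(\cdot,U)$, which is $O(h^{-2}r^{2j})$, and of multiples of
$$(Z^{j_0}\partial_s^i\Psi)(\cdot,U)\,D^{j_1}U\cdots D^{j_i}U,\qquad i,j_1,\dots,j_i\geq1,\quad j_0+\dots+j_i=j.$$
Substitute $U=\phi+w$ in the last $i$ factors. Outside $\cC$, a term containing a derivative of $\phi$ is supported where $\jb U^{1-\kappa-i}\leq\jb U^{-\kappa/2}r^{2i}\leq h^{\kappa/2}r^{2i}$. Therefore, if $Dw,\dots,D^{j-1}w$ are bounded, Young's inequality gives
\begin{multline}\label{star}
\big|D^j[\Psi(\cdot,U)]-((-Z)^j\Psi)(\cdot,U)\big|\\
\leq C\mathbf 1_{\cC}+Ch^{\kappa/2}r^{2j}+C\jb U^{-\kappa/2}\sum_{1\leq l\leq i\leq j}r^{2(j-i)}|D^lw|^{i/l}.
\end{multline}
The same holds with $\phi$ in place of $U$, without the last sum.

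\smallskip
\emph{Step 2: estimates of $D^jw$.} We have $Lw=\nabla\cdot F$, where
$$F=A(\cdot,U)-h^{-2}\sigma\nabla(v-v_f)-F_0.$$
The constant vector $F_0$ is chosen so that $F(y_*)=0$ at $\lambda=\lambda_0$, and $F_0=0$ in the regular case. Define $p_0\in(n,2n)$ by $n/p_0=1-\theta_0/2$. We claim that, for $j\geq1$ and $1<p\leq p_0$,
\begin{equation}\label{claim}
\norm{D^jw}_{W^{1,p}}+\norm{D^jF}_{L^p}\leq C\big(h^{\theta_0/4}r^{2j}+\delta^{n/p}\big).
\end{equation}
Since $W^{1,p_0}\subset L^\infty$, this implies
\begin{equation}\label{claim2}
\norm{D^jw}_{L^\infty}\leq Ch^{\theta_0/4},\qquad\norm{D^jw}_{L^p}\leq C\big(h^{\theta_0/4}r^{2j}+\delta^{n/p}\big),\quad1<p<\infty.
\end{equation}

We first bound the undifferentiated terms. In the focused case,
\begin{equation}\label{w0}
|\nabla w|+|F|\leq Ch^{\theta_0-2}(\rho+h)\qquad\text{on }B(y,r/4).
\end{equation}
For $\nabla w$ and for the second term of $F$, this follows from \eqref{jet}. For the first term, use $|A(\cdot,U)|\leq Ch^{2\kappa-2}$ if $\rho\geq h^\kappa$, and $|\nabla[A(\cdot,U)]|\leq Ch^{\kappa-2}$ if $\rho\leq h^\kappa$. Outside $B(y,r/4)$, and everywhere in the regular case, $\vartheta\leq Ch^2r^{-8}$, while $\nabla w$ and $F$ are $O(h^{\theta_0-2})$ in $L^{2n}$. As $\norm{\rho^{-1}}_{L^{p_0}(\rho\geq h)}\leq Ch^{-\theta_0/2}$, we obtain
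\begin{equation}\label{zero}
\big\lVert\vartheta\,(|\nabla w|+|F|+h^{\theta_0-2}\rho)\big\rVert_{L^{p_0}}\leq Cr^2h^{\theta_0/4}.
\end{equation}

On $\pO$ we have $w=\beta(\cdot,\phi)$ and $\ell\geq cr^4$. There $((-Z)^j\beta)(\cdot,\phi)$ and its tangential gradient are bounded by
$$C(h^2r^{-8})^jr^{-4}h^{-2}\jb\phi^{-\kappa}\leq Cr^{2j-14}\jb\phi^{-\kappa}.$$
The other terms of $D^jw$ are $O(h^{\kappa/2}r^{2j})$. They are supported in $\{|f|\geq r^3/2\}$, where a tangential derivative costs at most $Cr^{-4}$. So \eqref{thin} gives
\begin{equation}\label{bdry}
\norm{D^jw}_{W^{1,2n}(\pO)}\leq Ch^{\theta_0/4}r^{2j}.
\end{equation}

If a vector field $J$ is divergence free for all $\lambda$, so is $DJ-(\nabla\cdot Z)J+(J\cdot\nabla)Z$. Apply this $j$ times to $J=\sigma\nabla w-F$, and commute $D$ with $\nabla$. We get
\begin{equation}\label{comm}
LD^jw=\nabla\cdot\Big(D^jF+\sum_{i=0}^{j-1}\big(M_{ji}D^iF+M'_{ji}\nabla D^iw\big)\Big),
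\end{equation}
with $|M_{ji}|+|M'_{ji}|\leq C\vartheta^{j-i}$, because $|Z^l\sigma|+|Z^{l-1}\nabla Z|\leq C\vartheta^l$ for $l\geq1$.

We now prove \eqref{claim} by induction on $j$. In \eqref{comm}, the terms with $i=0$ are controlled by \eqref{zero}, and those with $1\leq i<j$ by induction. The part of $D^jF$ in which all derivatives fall on the explicit variable $x$ is $O(\vartheta^jh^{\theta_0-2}\rho)$, so it is also controlled by \eqref{zero}. The rest of $D^jF$ is bounded by \eqref{star}. For $l<j$, \eqref{claim2} gives
$$\big\lVert|D^lw|^{i/l}\big\rVert_{L^p}=\norm{D^lw}_{L^{pi/l}}^{i/l}\leq C\big(h^{\theta_0/4}r^{2i}+\delta^{n/p}\big).$$
The only remaining term satisfies
$$\norm{\jb U^{-\kappa/2}D^jw}_{L^p}\leq C\norm{\jb U^{-\kappa/2}}_{L^{4n}}\norm{D^jw}_{W^{1,p}},$$
and the first factor tends to zero by \eqref{thin}. The $W^{1,p}$ estimate for \eqref{comm} and \eqref{bdry} thus yields \eqref{claim} for small $h$. Only finitely many pairs $(j,p)$ will be needed.

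\smallskip
\emph{Step 3: estimates near $z$.} Take $n/p=n-\theta_0/2$ in \eqref{claim}. Then
\begin{equation}\label{ej}
\norm{D^jw}_{W^{1,p}}\leq C\epsilon_j,\qquad\epsilon_j:=r^{2j}+h^{n-\theta_0},
\end{equation}
and $\epsilon_i\epsilon_j\leq C\epsilon_{i+j}$. Let $O_j=\Ob\cap B(z,(1+2^{-j})r^2/2)$. On $O_0$ we have $D=\partial_\lambda$, and $U,\phi$ have constant sign and modulus at least $crh^{-2}$. By \eqref{symb} and \eqref{p1a},
$$\norm{\partial_s^iA(\cdot,U)}_{C^{1/2}(O_0)}+\norm{\partial_s^i\beta(\cdot,\phi)}_{C^2(O_0\cap\pO)}\leq Ch^{\kappa i},\qquad i\geq1.$$
Put $F_j=\partial_\lambda^j[A(\cdot,U)]$ for $j\geq1$. We show by induction that
\begin{equation}\label{nearz}
h^{\kappa/2}\norm{\partial_\lambda^jU}_{C^{1/2}(O_j)}\leq C\epsilon_j,\qquad\norm{F_j}_{C^{1/2}(O_j)}\leq Ch^{\kappa/2}\epsilon_j.
\end{equation}
By the chain rule and the induction hypothesis, $F_j-\partial_sA(\cdot,U)\partial_\lambda^jw$ is $O(h^{\kappa/2}\epsilon_j)$ in $C^{1/2}(O_{j-1})$. The function $\partial_\lambda^jw$ solves $L\partial_\lambda^jw=\nabla\cdot F_j$ and equals $\partial_s^j\beta(\cdot,\phi)$ on $\pO$. The rescaled boundary Schauder estimate and \eqref{ej} give $\norm{\partial_\lambda^jw}_{C^{3/2}(O_j)}\leq Cr^{-2n-3}\epsilon_j$. This implies \eqref{nearz}.

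\smallskip
\emph{Step 4: localization.} Let $\psi=1-\chi(4|x-z|/r^2)$. In the problem
$$L\partial_\lambda^kU=\nabla\cdot F_k,\qquad\partial_\lambda^kU|_{\pO}=\partial_s^k\beta(\cdot,\phi),$$
split both data by means of $\psi$ and $1-\psi$. By Step 3, the part with $1-\psi$ contributes $O(h^{n+\theta_0})$ to the flux at $z$, as does $F_k(z)$. Applying \eqref{green} to the other part, we find
$$\partial_\lambda^k\cN_a=\partial_\lambda^k\int_{\pO}\psi\,\partial_\sigma P\,\beta(\cdot,\phi)-\partial_\lambda^k\int_\Omega\Psi(\cdot,U)+O(h^{n+\theta_0}),$$
where now $\Psi=\psi\nabla P\cdot A$. By \eqref{P}, the functions $r^{2n}\Psi$ and $r^{2n}\psi\,\partial_\sigma P\,\beta$ satisfy \eqref{Psi}.

Since $Z$ is tangent to $\pO$, we have
\begin{equation}\label{ibp}
\partial_\lambda^k\int_\Omega g=\int_\Omega(D-\nabla\cdot Z)^kg,
\end{equation}
and the analogous formula holds on $\pO$. By \eqref{star}, the boundary term is $O(r^{2k-2n}h^{-2})$, which is negligible.

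For $g=\Psi(\cdot,U)$, \eqref{star} and Young's inequality bound the last integrand in \eqref{ibp}, outside $\cC$, by
$$Cr^{-2n}\Big(h^{-2}r^{2k}+\jb U^{-\kappa/2}\sum_{l=1}^k|D^lw|^{k/l}\Big).$$
If $l\leq k_0$, then $|D^lw|^{k/l}\leq Cr^{2k_0}\leq Ch^{n+3}$ by \eqref{claim2}. If $l>k_0$, then \eqref{thin}, \eqref{ej} and the embedding $W^{1,1}\subset L^{n/(n-1)}$ give
$$\int_\Omega\jb U^{-\kappa/2}|D^lw|^{k/l}\leq C\norm{\jb U^{-\kappa/2}}_{L^n}\norm{D^lw}_{W^{1,1}}\leq Ch^{2\theta_0}h^{n-\theta_0}.$$
So the complement of $\cC$ contributes $O(h^{n+\theta_0/2})$. This proves the regular case.

In the focused case $w(y_*)=0$, so \eqref{w0} gives $|w|\leq Cr^{-8}h^{\theta_0}$ on $\cC$. In view of \eqref{claim2}, replacing $U$ by $\phi$ changes the integrand on $\cC$ by $O(r^{-2n}h^{\theta_0/4})$, and $|\cC|\leq Cr^{-4n}h^n$. Apply \eqref{ibp} also to $g=\chi(\rho/\delta)\Psi(\cdot,\phi)$, for which the complement of $\cC$ is again negligible. We obtain
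$$\partial_\lambda^k\cN_a=-\int\chi(\rho/\delta)\,\partial_s^{k-1}b(x,\phi(x))\,dx+O(h^{n+\theta_0/8}).$$

\smallskip
\emph{Step 5: stationary phase.} Put $x=y_*+h\xi$. On the support of the integrand, $|\xi|\leq2r^{-4}$, $|x-y|\leq Ch^{2\kappa/3}/r$ and
$$\phi(x)=s(\lambda_0)+\tfrac12Q\xi\cdot\xi+O(r^{-9}h^{2\kappa/3}).$$
Up to an error $O(h^{n+\theta_0})$, the last integral is therefore
$$\frac{h^n}{2\pi}\int_\R(i\tau)^{k-1}\hat b(y,\tau)e^{i\tau s(\lambda_0)}\int_{\R^n}\chi(r^4|\xi|)e^{i\tau Q\xi\cdot\xi/2}\,d\xi\,d\tau.$$
The amplitude is constant near $\xi=0$ and $|Q^{-1}|\leq1/r$. So, by stationary phase for quadratic forms \cite[Lemma 7.7.3]{Ho}, the inner integral equals
$$\Big(\frac{2\pi}{|\tau|}\Big)^{n/2}|\det Q|^{-1/2}e^{\frac{i\pi}4\mathrm{sgn}(\tau Q)}\Big(1+O\big((r^7/|\tau|)^{k_0}\big)\Big).$$
The remainder is negligible by \eqref{ft}, since $k-1\geq k_0+n/2$. This proves \eqref{main}.
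\end{proof}

\subsection{Consequences for the inverse problem}

\begin{lem}\label{l4}
Let $T$ be a Fourier multiplier with symbol $c_\pm|\tau|^j$ for $\pm\tau>0$, where $j\geq0$ is real and $|c_\pm|=1$. Let $g$ have an integrable Fourier transform satisfying \eqref{ft}. If $|Tg|\leq\epsilon\leq1$ on $[s-1/\epsilon,s+1/\epsilon]$, then $|g(s)|\leq C\epsilon^\theta$.
\end{lem}

\begin{proof}
Cutting off $\hat g$ smoothly to $t\leq|\tau|\leq1/t$ changes $g$ by $O(t^\kappa)$. The truncated function is the convolution of the bounded function $Tg$ with a kernel bounded by $Ct^{-K}\jb{\,\cdot\,}^{-2}$. Hence $|g(s)|\leq C(t^\kappa+t^{-K}\epsilon)$, and we optimize in $t$.
\end{proof}

\begin{lem}\label{l5}
There are $\theta,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_0$, $\dd(a_1,a_2)\leq\varepsilon$ and $\varrho=\varepsilon^\theta$.

\emph{(i)} If some $f$ is $\varrho$-focused at $y$ for $\sigma_1$ and $\varrho$-regular for $\sigma_2$, then $|b_1(y,s)|\leq\varrho$ for $|s|\leq1/\varrho$.

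\emph{(ii)} If $\sigma_1=\sigma_2$ and some $f$ is $\varrho$-focused at $y$, there is $s_0\in\R$ such that
$$|b_1(y,s)-b_2(y,s+s_0)|\leq\varrho,\qquad|s|\leq1/\varrho.$$
If \eqref{close} holds, one can take $s_0=0$.

\emph{(iii)} If $\sigma_1=\sigma_2$, then $|\gamma_1(z,\cdot)-\gamma_2(z,\cdot)|\leq\varrho$ on $\R$.

\emph{(iv)} For all $f\in E$, $|\Lambda_1f(z)-\Lambda_2f(z)|\leq\varrho\norm f$.
\end{lem}

\begin{proof}
For (i) and (ii), let $h=\varepsilon^{1/(k+n+5)}$ and $r=h^\eta$. We take $\theta$ so small that $\varrho\geq r^{1/2}$. By Lemma \ref{l3}(b), $s_1(\pm h^{\kappa-2}/2)$ have opposite signs. By Lemma \ref{l3}(c), a step of length at most $1$ in $\lambda$ changes $s_1$ by at most $2$. Hence there is $\lambda_1$ with $|\lambda_1|\leq h^{\kappa-2}/2$ and $|s_1(\lambda_1)|\leq1$.

The function $\lambda\mapsto(\cN_{a_1}-\cN_{a_2})(h^{-2}f+\lambda)$ is $O(h^{-4}\varepsilon)$. A finite difference of order $k$ and step $h$ equals $h^k$ times the $k$-th derivative at an intermediate point. So, within distance $kh$ of any $\lambda$, there is a point where this derivative is $O(h^{n+1})$.

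Set $g=b_1(y,\cdot)$ in case (i). In case (ii), set $g=b_1(y,\cdot)-b_2(y,\cdot+s_0)$ with $s_0=s_2(\lambda_1)-s_1(\lambda_1)$. The functions $T_Qb_j(y,\cdot)$ have Lipschitz constant $O(r^{-2n})$. Thus Proposition \ref{p2}, and Lemma \ref{l3}(c) applied to each conductivity separately, give
$$|T_Qg(s)|\leq Ch^{\theta_0/8},\qquad|s|\leq1/r.$$
The function $\varrho^ng$ satisfies \eqref{ft} whatever the value of $s_0$, and $|\det Q|\leq C$. Lemma \ref{l4} gives $|g(s)|\leq C\varrho^{-n}r^{\theta'}$ for $|s|\leq1/(2r)$, with $\theta'>0$ independent of $\theta$. This is at most $\varrho/2$ for small $\theta$ and $\varepsilon_0$. Under \eqref{close}, Lemma \ref{l3}(c) gives $s_0=O(h^{\theta_0/2})$, so $s_0$ may be replaced by $0$.

(iii) By (H1), there is $f\in E$ with $\norm f\leq1$, $f(z)=0$ and $|\nabla'f(z)|\geq c$. The operator $\Lambda$ is a classical pseudodifferential operator of order one, with positive and even principal symbol \cite{LU}. Let $\varpi\geq c$ be the value of this symbol at $(z,df(z))$. The expansion of $\Lambda$ on oscillating functions gives, for $M\geq1$, $|\lambda|\leq M$, $\tau\in\R$ and $\varphi\in C^\infty(\pO)$,
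$$\Lambda\big[\varphi\,(e^{i\tau(Mf+\lambda)}-1)\big](z)=M|\tau|\varpi e^{i\tau\lambda}\varphi(z)+O\big(\min(1,M|\tau|)\norm\varphi_{C^K}\big).$$
(For $M|\tau|\leq1$ each term is bounded by the remainder.) Let $g(x,s)=\partial_s\beta=\gamma(x,\Theta^{-1}(s))-1$, so that
$$\beta(x,s)=\beta(x,0)+\frac1{2\pi}\int_\R\frac{e^{i\tau s}-1}{i\tau}\,\hat g(x,\tau)\,d\tau.$$
With \eqref{ft} and \eqref{p1b}, we obtain
$$M^{-1}\cN_a(Mf+\lambda)=\Lambda f(z)+\varpi\,[\mathcal Hg(z,\cdot)](\lambda)+O(M^{-\kappa/2}),$$
where $\mathcal H$ is the Hilbert transform. Take $M=\varepsilon^{-1/2}$. We conclude by Lemma \ref{l4} for $|s|\leq M/2$, and by the decay of $g_1,g_2$ for $|s|\geq M/2$.

(iv) After scaling and adding a constant, we may assume $f\geq1$ and $\norm f\leq C$. Then $\norm{\beta(\cdot,Mf)}_{C^2}\leq CM^{1-\kappa}$, and \eqref{p1b} gives $M^{-1}\cN_a(Mf)=\Lambda f(z)+O(M^{-\kappa/2})$. Take again $M=\varepsilon^{-1/2}$.
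\end{proof}

The last lemma allows us to integrate along $Y$, although $\nabla P$ may vanish.

\begin{lem}\label{l6}
Let $\norm g_{C^2(\Ob)}\leq C$. Suppose that every point of $\Omega$ lies within distance $\epsilon$ of a point $y$ with $|y-z|^{n+1}|Yg(y)|\leq\epsilon$. Then $|g-g(z)|\leq C\epsilon^\theta$ on $\Ob$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{Plow}
\int_{B(x,t)}|\nabla P|^2\geq ct^K\qquad\text{whenever }B(x,2t)\subset\Omega.
\end{equation}
By \eqref{P}, every limit of $t^{n-1}P(z+t\,\cdot)$ as $t\to0$, with $\sigma$ allowed to vary in $\cA$, is a positive multiple of the Poisson kernel of a half-space for a constant matrix. Such a kernel has no critical point, so $|\nabla P|\geq c$ near $z$. By Hopf's lemma the same holds near the rest of $\pO$. In the interior, $\nabla P$ has no zero of infinite order, by strong unique continuation. By compactness, $\sum_{1\leq|\alpha|\leq K}|\partial^\alpha P|\geq c$ there for some $K$. This gives \eqref{Plow}.

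By \eqref{P}, $|x-z|^{n+1}Yg$ is Lipschitz, so it is $O(\epsilon)$ on $\Omega$. Let $G=(g-g(z))^4$, and integrate the divergence of $G\arctan(P)\,\sigma\nabla P$. This field vanishes on $\pO\setminus\{z\}$ and is $O(|x-z|^{4-n})$. Hence
$$\int_\Omega G\,\frac{\sigma\nabla P\cdot\nabla P}{1+P^2}=-\int_\Omega\arctan(P)\,YG\leq C\epsilon.$$
Let $t=\max|g-g(z)|$. Then $G\geq(t/2)^4$ on a ball of radius $ct$ whose double lies in $\Omega$. On this ball $P\leq Ct^{1-n}$, and \eqref{Plow} yields $t^K\leq C\epsilon$.
\end{proof}

\section{Proof of the uniqueness results}

Under \eqref{same}, Lemma \ref{l5} applies with $\cA=\{a_1,a_2\}$ and $\varepsilon$ arbitrarily small.

\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{l5}(iii), $\gamma_1(z,\cdot)=\gamma_2(z,\cdot)$. Let $\mathcal D$ be the set of points at which some $f$ is $r$-focused for some $r$. It is dense by Lemma \ref{l2}. For each $y\in\mathcal D$ there is $s_0=s_0(y)$ such that
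\begin{equation}\label{shift}
b_1(y,s)=b_2(y,s+s_0),\qquad s\in\R.
\end{equation}
Indeed, let $\varepsilon\to0$ in Lemma \ref{l5}(ii), applied to $(a_1,a_2)$ and to $(a_2,a_1)$. If one of the two families of shifts has a bounded subsequence, we pass to the limit. Otherwise both sides of \eqref{shift} vanish identically, because $b_j(y,s)\to0$ as $|s|\to\infty$. We remove the shift in two steps and then conclude.

\smallskip
\emph{Step 1: the expansions at infinity.} Suppose that $\gamma_1-\gamma_2=O(|\mu|^{-j})$ for some $1\leq j\leq m+1$. This holds for $j=1$. By \eqref{inf},
$$\log(\gamma_1/\gamma_2)=g_\pm(x)\mu^{-j}+O(|\mu|^{-j-1}),\qquad\mu\to\pm\infty,$$
with $g_\pm$ smooth, and the expansion can be differentiated in $x$. Let $|\mu|\geq C(1+|s_0|)$ and $s=\Gamma_1(y,\mu)$. Then
$$|H_2(y,s+s_0)-\mu|\leq C\big(|\mu|^{1-j}\log|\mu|+|s_0||\mu|^{-m}\big).$$
Since $\partial_\mu\nabla_x\log\gamma_2=O(\mu^{-2})$, formula \eqref{b} gives
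\begin{equation}\label{s1}
b_1(y,s)-b_2(y,s+s_0)=\frac{Yg_\pm(y)}{\mu^j}+O\Big(\frac{1+|s_0|}{|y-z|^n|\mu|^{j+1/2}}\Big).
\end{equation}
By \eqref{shift}, $Yg_\pm=0$ on $\mathcal D$. As $g_\pm(z)=0$, Lemma \ref{l6} gives $g_\pm=0$. By induction, $\gamma_1-\gamma_2=O(|\mu|^{-m-2})$.

\smallskip
\emph{Step 2: the integral of the difference.} We may now define
$$g_0(x)=\int_\R\jb t^m(\gamma_1-\gamma_2)(x,t)\,dt$$
and choose $\Gamma_2(\cdot,0)$ so that $\Gamma_1-\Gamma_2\to0$ as $\mu\to-\infty$. Then $\Gamma_1-\Gamma_2=g_0\mathbf 1_{\{\mu>0\}}+O(\jb\mu^{-1})$, together with its $x$-derivatives. By \eqref{symb},
\begin{equation}\label{diff}
\begin{aligned}
\beta_1-\beta_2&=g_0\mathbf 1_{\{s>0\}}+O(\jb s^{-\kappa}),\\
A_1-A_2&=\sigma\nabla g_0\,\mathbf 1_{\{s>0\}}+O(\jb s^{-\kappa}).
\end{aligned}
\end{equation}
The new normalization only changes the value of $s_0$ in \eqref{shift}. For $S\geq2|s_0|+1$,
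\begin{equation}\label{s2}
\int_{-S}^S\big(b_1(y,s)-b_2(y,s+s_0)\big)\,ds=Yg_0(y)+O\Big(\frac{1+|s_0|}{|y-z|^nS^\kappa}\Big).
\end{equation}
So $Yg_0=0$ on $\mathcal D$, and $g_0=0$ by Lemma \ref{l6}.

\smallskip
\emph{Step 3: conclusion.} By \eqref{diff}, condition \eqref{close} now holds. Lemma \ref{l5}(ii) gives $b_1=b_2$ on $\mathcal D\times\R$. Integrating from $s=-\infty$, we find $\nabla P\cdot(A_1-A_2)=0$ there. For fixed $\mu$, let $G_\mu(x)=H_2(x,\Gamma_1(x,\mu))-\mu$. Since $\sigma\nabla_xH_2=-(\partial_sH_2)A_2$, we have
\begin{equation}\label{s3}
YG_\mu(x)=\big[\partial_sH_2\ \nabla P\cdot(A_1-A_2)\big](x,\Gamma_1(x,\mu)).
\end{equation}
Thus $YG_\mu=0$ on $\mathcal D$, and $G_\mu(z)=0$. Lemma \ref{l6} gives $G_\mu=0$, that is, $\Gamma_1=\Gamma_2$. Differentiating in $\mu$, we obtain $\gamma_1=\gamma_2$.\qed

\subsection{Proof of Theorem \ref{t2}}
Write $e_j=e_{\sigma_j}$. We claim that $e_1(\Ob)\subset e_2(\Ob)$. If not, by nondegeneracy there is a ball in $\Omega$ on which $V_1>0$ and $\mathrm{dist}(e_1(\cdot),e_2(\Ob))$ has a positive lower bound. Lemma \ref{l2} gives a datum which is focused for $\sigma_1$ at a point $y$ of this ball, and regular for $\sigma_2$. Lemma \ref{l5}(i) gives $b_1(y,\cdot)=0$. By \eqref{b}, this contradicts $V_1(y)>0$.

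Hence $\Phi=e_2^{-1}\circ e_1$ is a smooth injective immersion. It is the identity on $\pO$, where $e_1=e_2$. Its degree is therefore $1$ at the points of $\Omega$ and $0$ outside $\Ob$, so $\Phi$ is an orientation preserving diffeomorphism of $\Ob$.

Let $\tilde\sigma=\Phi^*\sigma_2$. For $f\in E$, the solutions $v_f$ associated with $\tilde\sigma$ and with $\sigma_1$ coincide. By (H2), the two operators annihilate the same hyperplane of $2$-jets at each point. So $\tilde\sigma=\omega\sigma_1$ for a smooth function $\omega>0$, and
$$\sigma_1\nabla\omega\cdot\nabla v_f=\nabla\cdot(\omega\sigma_1\nabla v_f)=0,\qquad f\in E.$$
Thus $\omega$ is constant. By (H1), some $f\in E$ has $\Lambda_1f(z)\neq0$, and Lemma \ref{l5}(iv) gives $\omega=1$. Theorem \ref{t1}, applied to $a_1$ and the pullback of $a_2$, gives $\gamma_1=\Phi^*\gamma_2$.\qed

\subsection{Proof of Corollaries \ref{c1} and \ref{c2}}
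The polynomials in Corollary \ref{c1} are harmonic. Their span contains the coordinates and all translates of a nondegenerate quadratic form. So (H1) holds and Theorem \ref{t1} applies.

In Corollary \ref{c2}, the identity $\sigma_1=\Phi^*\sigma_2$ shows that $\Phi$ is conformal. It preserves orientation, so it is holomorphic if $n=2$, and a M\"obius map if $n\geq3$ by Liouville's theorem. Since it fixes $\pO$ pointwise, it is the identity.\qed

\section{Proof of the stability estimates}

Let $\varepsilon=\dd(a_1,a_2)$. We may assume that $\varepsilon$ is small, and positive by Section 4. We write $g\approx0$ if $|g|\leq C\varepsilon^\theta$ uniformly. Two remarks will be used a finite number of times.

First, if $g\approx0$ and $g$ is bounded in every $C^j$, then any fixed derivative of $g$ is $\approx0$, by interpolation. Second, we may change $(\gamma_2,\sigma_2)$ by a quantity $\approx0$, as long as we stay in a fixed compact set. By \eqref{p1c}, this only replaces $\varepsilon$ by $C\varepsilon^\theta$.

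\subsection{Proof of Theorem \ref{t3}(a)}
Let $\varrho$ be as in Lemma \ref{l5}, and let $\mathcal D_\varrho$ be the set of points at which some $f$ is $\varrho$-focused. By Lemma \ref{l2}, every point of $\Omega$ is at distance $\approx0$ from $\mathcal D_\varrho$.

We first replace \eqref{shift} by an estimate with a controlled shift. For each $y\in\mathcal D_\varrho$ there are $s_0$ and $0<\epsilon\approx0$ such that
\begin{equation}\label{qshift}
|s_0|\leq C\epsilon^{-\kappa/8},\qquad|y-z|^n|b_1(y,s)-b_2(y,s+s_0)|\leq C\epsilon\quad\text{for }|s|\leq\frac1{2\epsilon}.
\end{equation}
To see this, apply Lemma \ref{l5}(ii) in both orders. If one of the two shifts has modulus at most $S=\varrho^{-\kappa/8}$, then \eqref{qshift} holds with $\epsilon=\varrho$. Otherwise, the decay of $b_1$ and $b_2$ gives $|y-z|^n|b_j(y,s)|\leq CS^{-\kappa}$ for $|s|\leq S/2$ and $j=1,2$. Then \eqref{qshift} holds with $s_0=0$ and $\epsilon=S^{-\kappa}$.

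We now follow the three steps of Section 4.1, applying \eqref{qshift} afresh after each change of $\gamma_2$ or $\Gamma_2$.

In Step 1, take $|\mu|=\epsilon^{-\kappa/2}$ in \eqref{s1}. Then $|s|\leq C\epsilon^{-1/2}$, and \eqref{qshift} gives
$$|y-z|^n|Yg_\pm(y)|\leq C(\epsilon^{1/2}+\epsilon^{\kappa/8}),\qquad y\in\mathcal D_\varrho.$$
Also $g_\pm(z)\approx0$, by Lemma \ref{l5}(iii) and interpolation. Lemma \ref{l6} gives $g_\pm\approx0$. We multiply $\gamma_2$ by $\exp\big(\sum_\pm g_\pm(x)\chi_\pm(\mu)\mu^{-j}\big)$, where $\chi_\pm$ is a fixed cutoff to a neighborhood of $\pm\infty$. This change is $\approx0$ and makes $g_\pm$ vanish. After $m+1$ such changes, $\gamma_1-\gamma_2=O(|\mu|^{-m-2})$.

In Step 2, take $S=\epsilon^{-1/4}$ in \eqref{s2}. This gives $|y-z|^nYg_0(y)\approx0$ on $\mathcal D_\varrho$, and as before $g_0\approx0$. We add $g_0(x)\chi_0(\mu)$ to $\gamma_2$, where $\chi_0\in C_0^\infty(\R)$ is fixed and $\int\jb t^m\chi_0\,dt=1$. After this change $g_0=0$, and \eqref{close} holds for the normalization of Step 2.

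In Step 3, Lemma \ref{l5}(ii) holds with $s_0=0$. We integrate it from $s=-\varrho^{-1/2}$, and use \eqref{close} for $|s|\geq\varrho^{-1/2}$. This gives
$$|y-z|^n\,\nabla P(y)\cdot(A_1-A_2)(y,s)\approx0,\qquad y\in\mathcal D_\varrho,\ s\in\R.$$
The functions $G_\mu/\jb\mu$ are bounded in $C^2(\Ob)$, and $G_\mu(z)\approx0$. By \eqref{s3} and Lemma \ref{l6}, $G_\mu/\jb\mu\approx0$. Therefore
$$|\Gamma_1-\Gamma_2|\leq C\min\big(\jb\mu^{m+1}\varepsilon^\theta,\jb\mu^{-1}\big),$$
so $\Gamma_1-\Gamma_2\approx0$. The derivatives of $\Gamma_1-\Gamma_2$ are bounded. Interpolation in $\mu$ gives $\gamma_1-\gamma_2\approx0$.\qed

\subsection{Proof of Theorem \ref{t3}(b)}
We first show that $\mathrm{dist}(e_1(x),e_2(\Ob))\approx0$ on $\Ob$. Suppose that this distance is at least $t$ at some point, with $t>0$ small. It is Lipschitz and vanishes on $\pO$, so it is at least $t/2$ on a ball of radius $ct$ whose double lies in $\Omega$. On this ball $V_1$ has Lipschitz constant $O(t^{-n-1})$. Nondegeneracy of order $q$ therefore gives a smaller ball, of radius $t^K$, on which $V_1\geq t^K$.

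By Lemma \ref{l2}, some datum is $t^{K'}$-focused for $\sigma_1$ at a point $y$ of the smaller ball, and $t^{K'}$-regular for $\sigma_2$. Either $t^{K'}<\varrho$, or Lemma \ref{l5}(i) applies. In the second case, the decay of $b_1$ gives
$$t^K\leq V_1(y)\leq C\sup_s|b_1(y,s)|\leq C(\varrho+t^{-n}\varrho^\kappa).$$
In both cases $t\approx0$, as claimed.

Extend $e_2$, with uniform bounds, to an embedding of a fixed neighborhood of $\Ob$. Let $\pi$ be the nearest point projection onto its image. By compactness of $\cA$, it is uniformly smooth in a neighborhood of $e_2(\Ob)$ of fixed size. Set $\Phi=e_2^{-1}\circ\pi\circ e_1$. This map is bounded in every $C^j$ and is the identity on $\pO$. Moreover $e_2\circ\Phi-e_1\approx0$, in $C^2$ by interpolation. Since $e_1$ is uniformly bi-Lipschitz, so is $\Phi$. The degree argument of Section 4.2 shows that $\Phi$ is a diffeomorphism of $\Ob$.

Let $\tilde\sigma=\Phi^*\sigma_2$, and let $v_f$ be the solutions associated with $\sigma_1$. The $C^2$ estimate gives $\nabla\cdot(\tilde\sigma\nabla v_f)\approx0$ for $\norm f\leq1$. Condition (H2) holds uniformly on $\cA$, so
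$$\tilde\sigma-\omega\sigma_1\approx0,\qquad\omega=\mathrm{tr}\,\tilde\sigma/\mathrm{tr}\,\sigma_1.$$
This holds in $C^1$ by interpolation. Hence $\sigma_1\nabla\omega\cdot\nabla v_f\approx0$ for $\norm f\leq1$, and $\nabla\omega\approx0$. Choose $f$ with $\norm f\leq1$ and $\Lambda_1f(z)\geq c$. Since $\Lambda_2f(z)-\omega(z)\Lambda_1f(z)\approx0$, Lemma \ref{l5}(iv) gives $\omega(z)-1\approx0$. Thus $\tilde\sigma-\sigma_1\approx0$.

The pair $(\Phi^*\gamma_2,\tilde\sigma)$ has the same data as $a_2$ and lies in a fixed compact set. We may therefore replace it by $(\Phi^*\gamma_2,\sigma_1)$. Part (a) then gives $\gamma_1-\Phi^*\gamma_2\approx0$.\qed

\end{document}
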